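# Heat kernels of homogeneous sums of squares: the exact Gaussian constant and the size of the remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biagi and Bramanti proved global Gaussian bounds, with unspecified constants in the exponents, for heat kernels of homogeneous Hörmander sums of squares. We prove global bounds with the exact factor $e^{-d^2/4t}$, assuming only nilpotency. In step two the lower bound loses a power of $1+d^2/t$. In step $s\ge3$ it loses $\exp(-C(d^2/t)^{\theta_s})$, with an explicit $\theta_s<1$. A loss of this type is unavoidable, already for the Martinet operator. The exponent $\theta_s$ is optimal for $3\le s\le7$ and for all odd $s\le31$. The optimal exponent is $1-1/(\kappa\log s+O(1))$, where $\kappa=0.373\ldots$

## 1. Introduction

Let $M$ be a connected manifold with a smooth positive measure $\mu$. A *nilpotent system of step at most $s$* is a family $X_1,\dots,X_m$ of smooth, complete, divergence-free vector fields that satisfy Hörmander's condition and whose brackets of length greater than $s$ vanish. We take $m,s\ge2$.

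Let $p_t(x,y)$ be the heat kernel of $\sum X_a^2$. Let $d$ be the control distance, with controls measured in the Euclidean norm, and let $V(x,r)$ be the measure of the ball of centre $x$ and radius $r$. Put
$$\Lambda=d(x,y)^2/t .$$

Biagi and Bramanti [BB] consider Hörmander fields on Euclidean space that are homogeneous of degree one for dilations with integer weights $1=\sigma_1\le\sigma_2\le\cdots$. We call these *homogeneous systems*. The coefficient of $\partial_k$ is a polynomial in the variables of weight less than $\sigma_k$, so they are nilpotent systems with $s=\max\sigma_k$. The distance in [BB] uses the maximum norm on controls and is equivalent to $d$. Nilpotent Lie groups and nilmanifolds give further nilpotent systems.

### Known results

The main theorem of [BB] states that, for homogeneous systems,
$$C^{-1}e^{-C\Lambda}\le V(x,\sqrt t)\,p_t(x,y)\le Ce^{-\Lambda/C},$$
with corresponding upper bounds for all derivatives. See also Dziubański and Sikora [DS]. The recent Li–Yau inequality of Baudoin and Yang [BY, Theorem A and Proposition 8.7] gives the upper bound with $e^{-\Lambda/(4+\varepsilon)}$. Their lower bound still has an unspecified constant in the exponent.

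For general Carnot groups, the best bounds I know of have the form
$$c_\varepsilon e^{-(1+\varepsilon)\Lambda/4}\le V(x,\sqrt t)\,p_t(x,y)\le C(1+\Lambda)^Ce^{-\Lambda/4}\qquad(\varepsilon>0).\tag{1.1}$$
The lower bound is due to Varopoulos [V]. For the upper bound see Sikora [S]. These bounds are recorded in [LMZ, §1] and, for step two, in [MZ, Lemma 2.2].

Lower bounds with $\varepsilon=0$ and a polynomial factor are known in two situations.

- In special step-two models with explicit kernels, such as H-type groups [E], the free step-two group on three generators [LMZ], and the Grushin operator [CLTY].
- On compact sets of pairs of distinct points joined only by strongly normal minimizers [BBN, NS].

### New results

A *chain* is a sequence of integers $3=j_1<\dots<j_K$, $K\ge1$, with $j_{k+1}>2j_k$. Its *value* is
$$2+\sum_{k=1}^{K-1}\frac{j_{k+1}-2j_k}{j_{k+1}-1}.$$
For $s\ge3$ let $a_s$ be the largest value of a chain with $j_K\le s$, and set
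$$\theta_s=1-1/a_s .$$
We have $\theta_s=\frac12$ for $3\le s\le6$, and $\theta_s=\frac{2s-7}{3s-8}$ for $6\le s\le31$ (see §7).

**Theorem A.** *For a nilpotent system of step at most $s$, the following hold for all $x,y\in M$ and $t>0$. The constants depend only on $m,s$ and, in (i), on $k,r$.*

*(i) If each of $Y_1,\dots,Y_r$ is one of the $X_a$, acting in $x$ or in $y$, then*
$$|\partial_t^kY_1\cdots Y_r\,p_t(x,y)|\le \frac{C\,(1+\Lambda)^C}{t^{k+r/2}\,V(x,\sqrt t)}\,e^{-\Lambda/4}.$$

*(ii) If $s=2$, then*
$$p_t(x,y)\ge \frac{c\,(1+\Lambda)^{-C}}{V(x,\sqrt t)}\,e^{-\Lambda/4}.$$

*(iii) If $s\ge3$, then*
$$p_t(x,y)\ge\frac{c}{V(x,\sqrt t)}\exp\Big(-\frac\Lambda4-C\Lambda^{\theta_s}\Big).$$

**Theorem B.** *Let $j_1<\dots<j_K$ be a chain of odd integers, with value $a$. There are a homogeneous system of two fields, with largest weight $j_K$, and a point $x_*$ with $d(0,x_*)=1$, such that for some $c>0$ and all small $t$,*
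$$p_t(0,x_*)\le\exp\Big(-\frac1{4t}-c\,t^{-(1-1/a)}\Big).$$

For the Martinet operator $\partial_x^2+(\partial_y+x^2\partial_z)^2$, the two theorems give
$$-\log p_t\big(0,(0,1,0)\big)-\frac1{4t}\asymp t^{-1/2}\qquad(t\to0).$$
In particular, (ii) fails in step three.

**Corollary C.** *For $s\ge3$, let $\theta_s^*$ be the infimum of the exponents that can replace $\theta_s$ in (iii) for all homogeneous systems with weights at most $s$. The constants may depend on the system. Then $\theta_s^*=\theta_s$ for $3\le s\le7$ and for all odd $s\le31$. For every $s\ge3$,*
$$a_s-\frac13<\frac1{1-\theta_s^*}\le a_s,\qquad a_s=\kappa\log s+O(1),\qquad \kappa=\max_{u>2}\frac{1-2/u}{\log u}.$$

Part (i) of Theorem A follows routinely from known results. It is included so that every part of the main theorem of [BB] is sharpened. Parts (ii) and (iii), Theorem B and Corollary C are the new results. To my knowledge, (ii) and (iii) are new even for Carnot groups. I do not optimize the powers of $1+\Lambda$. I also do not determine $\theta_s^*$ exactly for every $s$; the first case left open is $s=8$.

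**Method.** We force the diffusion to follow a geodesic, up to small errors in layers three and higher (§3). We show that these many small errors can be cancelled by inserting a few short curves (§4). The Harnack inequality bounds the cost of the insertions (§5). No regularity of geodesics is needed.

Several ideas have precedents. Lifting to a group is used as in [BB]. Correcting an endpoint layer by layer with inserted curves appears in Hakavuori and Le Donne [HL]. The covering argument in Lemma 2 is in the spirit of Kuelbs and Li [KL]. The examples iterate the mechanism behind Montgomery's abnormal minimizer [M]. Breuillard and Le Donne [BL] observed that abnormal geodesics worsen the error term in Pansu's theorem.

## 2. Reduction to the free nilpotent group

Let $G$ be the free nilpotent Lie group of step $s$ with generators $Z_1,\dots,Z_m$. Write
$$\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_s,\qquad \mathfrak g^j=\bigoplus_{i\ge j}\mathfrak g_i,\qquad N=\dim\mathfrak g .$$
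Fix a Euclidean norm $\|\cdot\|$ on $\mathfrak g$ for which the layers are orthogonal and the $Z_a$ are orthonormal. Let $D_r$ be the dilations, $Q$ the homogeneous dimension, and $|g|$ the control distance from $1$ to $g$. Thus $|\exp v|\le C\|v\|^{1/j}$ for $v\in\mathfrak g_j$. The heat kernel $h_t$ of $G$ is positive and satisfies
$$h_t(g^{-1})=h_t(g),\qquad h_{r^2t}(D_rg)=r^{-Q}h_t(g).$$
In §§2–5, constants depend only on $m$, $s$ and the orders of any derivatives.

We use the upper bound in (1.1) for $h_t$, and two standard Harnack inequalities. On any Carnot group, a nonnegative solution $v$ of the heat equation for $t>0$ satisfies
$$v(t,g)\le v(t+\tau,g')\exp\Big(C\Big(1+\frac\tau t+\frac{|g^{-1}g'|^2}\tau\Big)\Big)\qquad(\tau>0),\tag{2.1}$$
$$|\partial_t^kZ_{i_1}\cdots Z_{i_r}v(t,g)|\le C\tau^{-k-r/2}\,v(t+\tau,g)\qquad(0<\tau\le t).\tag{2.2}$$
See [VSC, Chapters III–IV] and [BLU, Corollary 4.5]. Inequality (2.1) is the usual chained form of the scale-invariant Harnack inequality.

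The core of Theorem A is the following statement.

**Proposition 1.** *If $s=2$, then $h_1(g)\ge c(1+|g|)^{-C}e^{-|g|^2/4}$. If $s\ge3$, then $h_1(g)\ge c\exp(-|g|^2/4-C|g|^{2\theta_s})$.*

**Proof of Theorem A from Proposition 1.** By Palais' theorem [P], the map $Z_a\mapsto X_a$ integrates to a right action of $G$ on $M$. The action is transitive and preserves $\mu$. Lifting controls gives
$$d(x,y)=\min\{|g|:xg=y\}.$$
The measure $p_t(x,\cdot)\mu$ is the image of $h_t\,dg$ under $g\mapsto xg$. The kernel $p_t$ is smooth and symmetric. By symmetry we may prove the estimates with $V(y,\sqrt t)$ in place of $V(x,\sqrt t)$.

For $r\le R$, the ball of radius $R$ in $G$ is covered by $C(R/r)^Q$ right translates of the ball of radius $r$. Since $\mu$ is invariant,
$$V(y,R)\le C(R/r)^QV(y,r).\tag{2.3}$$

Let $\Omega=\{g:d(xg,y)<\rho\}$, with $\rho^2\le t/2$. Apply (2.1) to $(t,g)\mapsto p_t(x,yg)$ and integrate over the ball in $M$ of centre $y$ and radius $\rho$. This gives
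$$c\int_\Omega h_{t-\rho^2}\le V(y,\rho)\,p_t(x,y)\le C\int_\Omega h_{t+\rho^2}.\tag{2.4}$$
Choose $\rho^2=t/(4+4\Lambda)$ and write $d=d(x,y)$.

On $\Omega$ we have $|g|\ge(d-\rho)_+$, and
$$\Lambda-2\le(d-\rho)_+^2/(t+\rho^2)\le\Lambda .$$
Integrating the upper bound (1.1) for $h$ and using (2.3), we get (i) for $k=r=0$.

Next apply (2.2) on $G\times G$ to $(t,g,g')\mapsto p_{2t}(xg,yg')$. The left side of (i) is then at most $C\tau^{-k-r/2}p_{t+\tau}(x,y)$. Take $\tau=t/(1+\Lambda)$. Since $d^2/(t+\tau)\ge\Lambda-1$, this proves (i).

Finally choose $g$ with $xg=y$ and $|g|=d$. The set $\Omega$ contains the ball of centre $g$ and radius $\rho$. With $t'=t-2\rho^2$, inequalities (2.4) and (2.1) give
$$V(y,\sqrt t)\,p_t(x,y)\ge c\rho^Qh_{t'}(g)\ge c(1+\Lambda)^{-Q/2}h_1(D_{1/\sqrt{t'}}\,g).$$
Since $d^2/t'\le\Lambda+1$, Proposition 1 yields (ii) and (iii). ∎

As $h_1$ is positive and continuous, it suffices to prove Proposition 1 for large $|g|$.

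## 3. Following a geodesic

Fix an integer $n\ge1$, a point $g$ with $|g|=n$, and $\eta=\varepsilon^2\in(0,1]$. Let $\gamma:[0,n]\to G$ be a unit-speed minimizer from $1$ to $g$, with measurable control $u$. Put
$$I_i=[i-1,i],\qquad g_i=\gamma_{i-1}^{-1}\gamma_i,\qquad \Theta_i(t)=\operatorname{Ad}(\gamma_{i-1}^{-1}\gamma_t)\quad(t\in I_i).$$
The maps $\Theta_i(t)^{\pm1}$ are uniformly bounded.

Let $B$ be a standard Brownian motion in $\mathfrak g_1$, and solve $dW=\varepsilon\sum Z_a(W)\circ dB^a$ with $W_0=1$. The increments $W_r^{-1}W_{r+t}$ over disjoint intervals are independent, with densities
$$q_t:=h_{\eta t/2}.$$
By (2.1) and the symmetry of $h$,
$$\min\{q_{t+\tau}(\zeta\phi),\,q_{t+\tau}(\phi\zeta)\}\ge q_t(\zeta)\exp\Big(-C\Big(1+\frac\tau t+\frac{|\phi|^2}{\eta\tau}\Big)\Big).\tag{3.1}$$

For $v\in L^2([0,n];\mathfrak g_1)$, write $B+v$ for the path $B+\int_0^\cdot v$. Let $\widetilde W$ be the solution driven by $B+u/\varepsilon$.

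The product rule gives $\widetilde W_{i-1}^{-1}\widetilde W_i=U_ig_i$. Here $U_i$ is the endpoint of the left-invariant Stratonovich equation on $I_i$ driven by $\varepsilon S$, where $S_t=\int_{i-1}^t\Theta_i\,dB$. The Chen–Strichartz formula [BA] gives
$$\log U_i=\sum_{k=1}^s\varepsilon^k\xi_{i,k},\qquad \xi_{i,1}=\int_{I_i}\Theta_i\,dB,\qquad \xi_{i,2}=\frac12\int_{I_i}[S,\circ\,dS].$$
Each $\xi_{i,k}\in\mathfrak g^k$ is a fixed linear function of the $k$-fold iterated Stratonovich integrals of $S$.

Define
$$\omega_0=0,\qquad\omega_i=\operatorname{Ad}(g_i^{-1})(\omega_{i-1}+\xi_{i,1}),\qquad A_i=\frac12\int_0^i[B,dB]\in\mathfrak g_2 .$$
The variable $\omega_i$ is linear in $B$, and its $\mathfrak g_1$-component is $B_i$. Moreover,
$$A_i-A_{i-1}\equiv\tfrac12[B_{i-1},B_i]+\xi_{i,2}\pmod{\mathfrak g^3}.\tag{3.2}$$

**Lemma 2.** *There is $C_1$ such that, for $0<\delta\le1$, the event*
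$$E_\delta=\{\|\omega_i\|\le\delta,\ \|A_i\|\le\delta,\ \|\xi_{i,k}\|\le C_1\text{ for all }i\le n,\ k\le s\}$$
*has probability at least $(c\delta^C)^n$.*

*Proof.* We show that finitely many Cameron–Martin shifts suffice to move a set of probability $2^{-n}$ into $E_\delta$.

*Step 1: spaces of shifts.* The kernel of the map $v\mapsto\int_{I_i}\Theta_iv\,dt$ on $L^2(I_i;\mathfrak g_1)$ has an orthogonal complement $H_i$ of dimension at most $N$.

For the pairs $a<b\le m$, fix disjoint sets $F_{ab}$ of $2N+1$ positive integers. On $I_i$ put
$$\varphi_{ab}=\sum_{k\in F_{ab}}c_k\cos(2\pi kt)Z_a,\qquad \psi_{ab}=\sum_{k\in F_{ab}}c_k\sin(2\pi kt)Z_b .$$
Orthogonality of both functions to $H_i$ imposes at most $2N$ linear conditions. Choose a solution $(c_k)$ with $\sum_{k\in F_{ab}} c_k^2/(4\pi k)=1$. For $\alpha=\sum\alpha_{ab}[Z_a,Z_b]\in\mathfrak g_2$, set
$$v_i(\alpha)=\sum_{a<b}|\alpha_{ab}|^{1/2}\big(\varphi_{ab}+\operatorname{sgn}(\alpha_{ab})\psi_{ab}\big).$$
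The map $v_i:\mathfrak g_2\to L^2$ is $\frac12$-Hölder with a bounded constant.

The primitive of $v_i(\alpha)$ is a closed loop. By orthogonality of distinct frequencies, its area is $\frac12\int_{I_i}[\int_{i-1}^tv_i(\alpha),\,v_i(\alpha)(t)]\,dt=\alpha$. So adding $v_i(\alpha)$ to $B$ changes none of the $\omega_l$. Among the increments of $A$ it changes only $A_i-A_{i-1}$, by
$$\alpha+\int_{I_i}[B_t,v_i(\alpha)(t)]\,dt.\tag{3.3}$$
Let $V_i$ be the span of $H_i$ and all the $\varphi_{ab},\psi_{ab}$. Its dimension is bounded.

*Step 2: a set of probability at least $2^{-n}$.* For $v\in V_i$, the variable $\xi_{i,k}(B+v)$ is a polynomial of degree at most $s$ in orthonormal coordinates of $v$. Its coefficients are iterated integrals against $\Theta_i\circ dB$ and $\Theta_if\,dt$, with $\|f\|_{L^2}=1$. Their second moments are therefore uniformly bounded.

Let $\Pi_iB=\sum_f(\int f\cdot dB)f$, where $f$ runs over an orthonormal basis of $H_i$. Let $R_i$ be the sum of the norms of all the coefficients above, of $\|\Pi_iB\|_{L^2}$, and of $\sup_{I_i}\|B_t-B_{i-1}\|$. The $R_i$ are independent and have bounded means. Hence, for a suitable $C_2$, the event $E^0=\{R_i\le C_2\text{ for all }i\}$ has probability at least $2^{-n}$.

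*Step 3: making the $\omega_i$ small.* Partition $\mathfrak g$ into cubes of diameter $\delta$. Consider the elements $v\in\bigoplus H_i$ whose components all have norm at most $C_2$. To each, attach the sequence of cubes containing $\omega_1(v),\dots,\omega_n(v)$.

Given the cube of $\omega_{i-1}(v)$, the point $\omega_i(v)$ lies in a set of bounded diameter. So at most $(C/\delta)^{Nn}$ sequences occur. Choose one representative $v$ for each.

We have $\omega_i(B)=\omega_i(\sum_l\Pi_lB)$. Thus for $B\in E^0$ there is a representative $v$ such that $B'=B-v$ satisfies $\|\omega_i(B')\|\le\delta$ for all $i$. In particular $\|B'_i\|\le1$, so $\sup_t\|B'_t\|\le C$. By (3.2), the increments of $A(B')$ are bounded by $C$.

*Step 4: making the $A_i$ small.* We add $v_1(\alpha_1),v_2(\alpha_2),\dots$ to $B'$ in turn. Suppose $\|A_{i-1}\|\le\delta$ has been achieved. By (3.3), after adding $v_i(\alpha)$ we have $A_i=\alpha+F(\alpha)$, where $\|F(0)\|\le C$ and $F$ is $\frac12$-Hölder with constant $C$.

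Hence $-F$ maps a ball of fixed radius into itself. By Brouwer's theorem, $\alpha+F(\alpha)$ vanishes at a point of that ball. Take for $\alpha_i$ the nearest point in a fixed $c\delta^2$-net of the ball. Then $\|A_i\|\le\delta$.

*Step 5: conclusion.* The total shift on $I_i$ lies in $V_i$ and has bounded norm. So the shifted $\xi_{i,k}$ are bounded by a constant $C_1$. We have found a deterministic set $\mathcal F$ of at most $(C/\delta)^{3Nn}$ shifts, each with $\|v\|_{L^2}^2\le Cn$, such that almost every $B\in E^0$ is moved into $E_\delta$ by one of them. For some $v\in\mathcal F$, the Cameron–Martin formula and the Cauchy–Schwarz inequality give
$$2^{-n}/|\mathcal F|\le\mathbb P(B+v\in E_\delta)\le\mathbb P(E_\delta)^{1/2}e^{\|v\|_{L^2}^2/2}.$$
The lemma follows. ∎

**Proposition 3.** *Let $0<\delta\le1$. With probability at least $(c\delta^C)^ne^{-n/2\eta}$, one can write, for all $i\le n$,*
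$$W_i=y_1\cdots y_i\,w_i,\qquad y_i=\exp(e_i)\,g_i,\tag{3.4}$$
*where $e_i\in\mathfrak g^3$, $\|e_i\|\le C\eta$ and $\|\log w_i\|\le2\varepsilon\delta$.*

*Proof.* On $E_\delta$, put $w_i=\exp(\varepsilon\omega_i+\varepsilon^2A_i)$ and $y_i=w_{i-1}U_ig_iw_i^{-1}$. Then $\widetilde W_i=y_1\cdots y_iw_i$. Also $y_i=\exp(e_i)g_i$, where
$$\exp e_i=\exp(\varepsilon\omega_{i-1}+\varepsilon^2A_{i-1})\;U_i\;\exp\big(-\varepsilon(\omega_{i-1}+\xi_{i,1})-\varepsilon^2\operatorname{Ad}(g_i)A_i\big).$$
By the Baker–Campbell–Hausdorff (BCH) formula, $e_i$ is a polynomial in $\varepsilon$ with bounded coefficients. Its constant and linear terms vanish, so $\|e_i\|\le C\eta$. Modulo $\mathfrak g^3$ it equals
$$\varepsilon^2\big(A_{i-1}+\xi_{i,2}+\tfrac12[B_{i-1},B_i]-A_i\big),$$
which is zero by (3.2). Thus $\widetilde W$ has the form (3.4) on $E_\delta$.

By the Cameron–Martin formula, $W$ has this form with probability at least
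$$e^{-n/2\eta}\,\mathbb E\big[\mathbf 1_{E_\delta}e^{-\varepsilon^{-1}\int u\cdot dB}\big].$$
The event $E_\delta$ is invariant under $B\mapsto-B$. So the exponential in the expectation can be replaced by a hyperbolic cosine, and the expectation is at least $\mathbb P(E_\delta)$. ∎

**Proof of Proposition 1 for $s=2$.** Take $n=1$ and $\delta=\varepsilon^3$. Then $e_1=0$ and $|w_1|\le C\eta$. By Proposition 3, some $g'$ within distance $C\eta$ of $g$ satisfies $q_1(g')\ge c\eta^Ce^{-1/2\eta}$.

By (3.1) with $\tau=\eta$, a bound of the same form holds for $q_{1+\eta}(g)$. Put $t=\eta(1+\eta)/2$. Then $1/(2\eta)\le1/(4t)+1/2$, so
$$h_t(g)\ge ct^Ce^{-1/4t}\qquad(|g|=1,\ 0<t\le1).$$
Scaling finishes the proof. ∎

## 4. Cancelling many small errors with few insertions

Assume $s\ge3$. The sequence $(a_\ell)$ is nondecreasing, and
$$(\ell-1)(a_\ell-a_i)\ge\ell-2i\qquad(3\le i\le\ell).\tag{4.1}$$
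For $\ell\le2i$ this is trivial. For $\ell>2i$, append $\ell$ to an optimal chain for $a_i$.

If $a_\ell>2$, equality holds in (4.1) for some $i<\ell$. Indeed, take $i=j_{K-1}$ in an optimal chain for $a_\ell$, and use that $(j-2i)/(j-1)$ increases with $j$.

**Lemma 4.** *Fix $k\ge3$, and put $b_j=(j-1)(a_j-a_k)-j$ for $j\ge k$. If $p\ge1$, $i_1,\dots,i_p\ge k$ and $k+i_1+\dots+i_p\le\ell$, then*
$$b_k+b_{i_1}+\dots+b_{i_p}\le b_\ell .$$

*Proof.* Let $\beta=a_\ell-a_k-1$. For $k\le j\le\ell$ we have $b_j\le(j-1)\beta-1$, with equality at $j=\ell$. If $\beta\ge0$, the claim follows by summation.

If $\beta<0$, all these $b_j$ are negative. It then suffices to show $b_k+b_j\le b_\ell$ for $j=i_1$. We have $b_k=-k$, and $b_\ell\ge-2k$ by (4.1). So we may assume $b_j>-k$.

This forces $a_j>a_k\ge2$. Choose $i<j$ giving equality in (4.1) for $a_j$. Then
$$b_j=(j-1)(a_i-a_k)-2i .$$
If $a_i<a_k$, then $i<k$, and (4.1) gives $b_j\le(k-1)(a_i-a_k)-2i\le-k$. This contradicts our assumption. Hence $a_i\ge a_k$, and (4.1) gives
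$$b_\ell\ge(\ell-1)(a_i-a_k)-2i\ge b_j\ge b_k+b_j .\qquad∎$$

**Proposition 5.** *Let $0<\eta\le1$, and let $n\ge\eta^{1-a_s}$ be a power of two. For $i\le n$ let $y_i\in G$ and $e_i\in\mathfrak g^3$, with $|y_i|\le C$ and $\|e_i\|\le C\eta$. Then there are $f_1,\dots,f_n\in G$ such that*
$$\prod_{i=1}^nf_iy_i=\prod_{i=1}^n\exp(-e_i)y_i,\qquad \#\{i:f_i\ne1\}+\sum_i|f_i|\le C'\eta n .$$

*Proof.* For $3\le j\le s$, let $L_j$ be the largest power of two not exceeding $\eta^{1-a_j}$. Then $L_3\mid L_4\mid\dots\mid L_s\mid n$ and $L_j>1/(2\eta)$. Put $\nu_j=\eta^jL_j^{j-1}$.

A *$j$-letter* is a factor $\exp v$ with $v\in\mathfrak g_j$, $j\ge3$. Its *mass* is $\|v\|$. A *word* is obtained from $y_1\cdots y_n$ by inserting a finite string of letters in front of each $y_i$. A *$j$-block* is the part of a word belonging to the indices $rL_j<i\le(r+1)L_j$, for an integer $r$.

For $k=3,\dots,s+1$ we construct a word with product $\prod\exp(-e_i)y_i$ and the following two properties.

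- **(a)** For $3\le j<k$, each $j$-block contains at most $N+1$ $j$-letters, of total mass at most $CL_j\nu_j=C(\eta L_j)^j$.
- **(b)** For $k\le j\le s$, the $j$-letters in each $k$-block have total mass at most $CL_k\nu_j$.

Each letter in (a) has length at most $C\eta L_j$. So for $k=s+1$, both the number of letters and their total length are at most $C\eta n$. This is the proposition.

For $k=3$, write $\exp(-e_i)=\exp(v_3)\cdots\exp(v_s)$ with $v_j\in\mathfrak g_j$ and $\|v_j\|\le C\eta$. Property (b) holds because $\nu_j\ge c\eta$.

Suppose the word has been constructed for some $k\le s$. We modify each $k$-block without changing its product.

*Rescaling.* Apply $D_{1/L_k}$ to the block. Call the $y_i$ and the $j$-letters with $j<k$ *passive*. By (a), the passive factors now have bounded total length. By (b), for $j\ge k$ the $j$-letters have total mass at most $C\lambda_j$, where
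$$\lambda_j=\eta^j(L_j/L_k)^{j-1}\asymp\eta^{-b_j}.$$

List the non-passive letters in order as $\exp v_\alpha$. Let $\pi_\alpha$ be the product of the passive factors preceding the $\alpha$-th one, and let $\pi$ be the product of all passive factors. The product of the block is $U\pi$, where
$$U=\prod_\alpha\exp x_\alpha,\qquad x_\alpha=\operatorname{Ad}(\pi_\alpha)v_\alpha .$$
For a $j$-letter we have $x_\alpha\in\mathfrak g^j$ and $\|x_\alpha\|\le C\|v_\alpha\|$.

*Reducing the number of $k$-letters.* Apply Carathéodory's theorem for cones in $\mathfrak g\times\mathbb R$. It gives numbers $c_\alpha\ge0$, indexed by the $k$-letters, of which at most $N+1$ are nonzero, with
$$\sum c_\alpha\,(x_\alpha,\|v_\alpha\|)=\sum(x_\alpha,\|v_\alpha\|).\tag{4.2}$$
Replace each $k$-letter $\exp v_\alpha$ by $\exp(c_\alpha v_\alpha)$, and discard trivial letters. The total mass of the $k$-letters is unchanged. The product of the block becomes $U'\pi$ for some $U'$.

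*The resulting error.* Expand $R=\log(UU'^{-1})$ by the BCH formula for several factors. In Dynkin's form, the coefficient of a bracket of length at most $s$ depends only on the order pattern of its indices. It is therefore bounded independently of the number of factors.

The terms containing no $k$-letter sum to zero, because $U$ and $U'$ coincide once the $k$-letters are deleted. The terms consisting of a single $k$-letter cancel by (4.2). Every remaining term is a bracket of a $k$-letter with $p\ge1$ further letters, of types $i_1,\dots,i_p\ge k$. Such a bracket lies in $\mathfrak g^{k+i_1+\dots+i_p}$.

Hence the $\mathfrak g_\ell$-component of $R$ has norm at most $C\lambda_\ell^*$, where
$$\lambda^*_\ell=\max\{\lambda_k\lambda_{i_1}\cdots\lambda_{i_p}:\ p\ge1,\ i_1,\dots,i_p\ge k,\ k+i_1+\dots+i_p\le\ell\}.$$
We set $\lambda^*_\ell=0$ for $\ell<2k$. Lemma 4 gives $\lambda_\ell^*\le C\lambda_\ell$. By definition, $\lambda^*_\ell\lambda^*_{\ell'}\le\lambda^*_{\ell+\ell'}$ when $\ell+\ell'\le s$.

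Write $\exp R=\exp(R'_{2k})\cdots\exp(R'_s)$ with $R'_\ell\in\mathfrak g_\ell$; the product is empty if $2k>s$. Each $R'_\ell$ is a fixed polynomial in the components of $R$, homogeneous of weighted degree $\ell$. Therefore
$$\|R'_\ell\|\le C\lambda^*_\ell\le C\lambda_\ell .$$
Insert these letters at the front of the block. Its product is again $U\pi$.

Now undo the dilation. Property (a) holds also for $j=k$. For $j>k$, the $j$-letters in each $k$-block still have total mass at most $CL_k\nu_j$. Summing over the $k$-blocks in a $(k+1)$-block gives (b) for $k+1$. ∎

## 5. Proof of Proposition 1 for $s\ge3$

Let $n\ge\eta^{1-a_s}$ be a power of two, so that $\eta n\ge1$. Let $|g|=n$. By Proposition 3 with $\delta=1$, the representation (3.4) holds with probability at least $e^{-n/2\eta-Cn}$.

On this event, put $w_0=1$ and $z_i=W_{i-1}^{-1}W_i=w_{i-1}^{-1}y_iw_i$. The lengths $|w_i|,|y_i|,|z_i|$ are bounded. Proposition 5 gives
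$$g=\prod_i\exp(-e_i)y_i=\prod_if_iy_i=\Big(\prod_i(w_{i-1}^{-1}f_iw_{i-1})\,z_i\Big)w_n^{-1}.$$
Group the $z_i$ between consecutive nontrivial $f_i$. We obtain integers $0=n_0<\dots<n_k=n$ and elements $\phi_0,\dots,\phi_k$ such that the increments $\zeta_r=W_{n_{r-1}}^{-1}W_{n_r}$ satisfy
$$g=\phi_0\zeta_1\phi_1\cdots\zeta_k\phi_k,\qquad k+\sum_r|\phi_r|\le C\eta n,\qquad|\zeta_r|\le Ct_r,\tag{5.1}$$
where $t_r=n_r-n_{r-1}$.

There are at most $2^n$ choices of $(n_r)$. For one fixed choice, the increments therefore satisfy (5.1), for some $(\phi_r)$, with probability at least $e^{-n/2\eta-Cn}$. The set of such tuples $(\zeta_r)$ is compact and has Haar measure at most $\prod(Ct_r)^Q\le e^{Cn}$. So there is a deterministic tuple satisfying (5.1) with
$$\prod_rq_{t_r}(\zeta_r)\ge e^{-n/2\eta-Cn}.\tag{5.2}$$

For a fixed, sufficiently large $C_0$, we can choose $\tau_r\ge1+|\phi_{r-1}|+|\phi_r|$ with $2\sum_{r=1}^k\tau_r=C_0\eta n$. Put $\zeta_1'=\phi_0\zeta_1\phi_1$, and $\zeta_r'=\zeta_r\phi_r$ for $r\ge2$. With $o_0=o_k=1$, the Chapman–Kolmogorov equation reads
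$$q_{n(1+C_0\eta)}(g)=\int_{G^{k-1}}\prod_{r=1}^kq_{t_r+2\tau_r}(o_{r-1}^{-1}\zeta'_ro_r)\,do_1\cdots do_{k-1}.$$
Restrict the integral to $|o_r|\le1$. Two applications of (3.1) bound the $r$-th factor below by $e^{-C\tau_r/\eta}q_{t_r}(\zeta_r)$. With (5.2), this gives
$$h_t(g)\ge e^{-n/2\eta-Cn}\qquad\text{for }|g|=n,\quad t=\tfrac12\eta n(1+C_0\eta).\tag{5.3}$$

Now let $g'\in G$ with $\Lambda=|g'|^2$ large. Choose a power of two $n$, and then $\eta>0$, such that
$$\Lambda^{\theta_s}\le n<2\Lambda^{\theta_s},\qquad \eta(1+C_0\eta)=2n/\Lambda .$$
For large $\Lambda$ we have $\eta\le1$ and $C_0\eta\le1$. Hence $\eta\ge n/\Lambda\ge\Lambda^{-1/a_s}$, and so $\eta^{1-a_s}\le\Lambda^{\theta_s}\le n$.

Thus (5.3) applies to $g=D_{\sqrt t}\,g'$, with $t=n^2/\Lambda\ge\frac12$. Also
$$\frac n{2\eta}=\frac\Lambda4(1+C_0\eta)\le\frac\Lambda4+\frac{C_0n}2 .$$
Therefore $h_1(g')=t^{Q/2}h_t(g)\ge c\exp(-\Lambda/4-C\Lambda^{\theta_s})$. This proves Proposition 1 and Theorem A. ∎

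## 6. Proof of Theorem B

In this section constants depend on the chain.

### The system

Put $j_0=1$, and $l_k=(j_{k+1}-1)/2$ for $0\le k<K$. Then $l_k\ge j_k$ is an integer, and $l_0=1$. Let
$$\mathcal J=\{j_K\}\cup\bigcup_{k=0}^{K-1}\{j_k,j_k+1,\dots,l_k\}.$$
Use a coordinate $y$ of weight $1$ and coordinates $z_j$ of weight $j$, for $j\in\mathcal J$. For $j\in\mathcal J\setminus\{1\}$, let $j^-$ be its predecessor in $\mathcal J$, and set
$$P_j=\begin{cases}z_{j^-}^2=z_{(j-1)/2}^2&\text{if }j\in\{j_1,\dots,j_K\},\\ z_{j^-}=z_{j-1}&\text{otherwise.}\end{cases}$$
Define
$$X=\partial_{z_1},\qquad Y=\partial_y+\sum_{j\in\mathcal J\setminus\{1\}}P_j\,\partial_{z_j}.$$
Both fields are homogeneous of degree one. Bracketing $Y$ once or twice with $\partial_{z_{j^-}}$ gives a nonzero multiple of $\partial_{z_j}$. By induction, Hörmander's condition holds. For $K=1$ this is the Martinet system.

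Let $x_\lambda$ be the point $y=\lambda$, $z=0$, and let $x_*=x_1$. The $y$-axis is an integral curve of $Y$, and the function $y$ is $1$-Lipschitz. Hence $d(0,x_*)=1$.

Let $\widetilde{\mathbb P}$ be the law of the diffusion
$$dz_1=\sqrt2\,d\beta',\qquad dy=dt+\sqrt2\,d\beta,\qquad dz_j=P_j\circ dy,$$
where $\beta,\beta'$ are independent Brownian motions. Let $T=\lambda+1$. Up to time $T$, the law of the diffusion generated by $X^2+Y^2$ from the origin has density $e^{-y(T)/2+T/4}$ with respect to $\widetilde{\mathbb P}$.

The system is invariant under translations in $y$. So the unit ball about $x_\lambda$ has measure independent of $\lambda$, and on it $|y-\lambda|\le1$ and $|z_{j_K}|\le C$. Inequality (2.4) with $\rho=1$ gives
$$p_\lambda(0,x_\lambda)\le Ce^{-\lambda/4}\,\widetilde{\mathbb P}\big(|z_{j_K}(T)|\le C\big).$$
By scaling, $p_{1/\lambda}(0,x_*)$ is a fixed power of $\lambda$ times $p_\lambda(0,x_\lambda)$. It remains to prove that, starting from the origin,
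$$\widetilde{\mathbb P}\big(|z_{j_K}(T)|\le C\big)\le e^{-cT^{1-1/a}}\qquad\text{for large }T.\tag{6.1}$$

### Replacing $dy$ by $dt$

Write $\Delta_Jz$ for the increment of $z$ over a time interval $J$.

**Lemma 6.** *Let $T\ge\tau\ge1$. From any starting point, with $\widetilde{\mathbb P}$-probability at least $1-CTe^{-c\tau}$, we have*
$$\Big|\Delta_Jz_j-\int_JP_j\,dt\Big|\le\frac12\int_J|P_j|\,dt+C(\tau^j+T\tau^{j-2})$$
*for all $j\in\mathcal J\setminus\{1\}$ and all intervals $J\subset[0,T]$ with $|J|\ge\tau$.*

*Proof.* Fix $j$. Let $U\ge0$ be the least number such that
$$\Big|\Delta_Jz_j-\int_JP_j\Big|\le\frac12\int_J|P_j|+U\tau^{j-1}\quad\text{for all }J\subset[0,3\tau]\text{ with }|J|\ge\tau .$$
We first show that, uniformly in the starting point,
$$\widetilde{\mathbb P}(U>u)\le Ce^{-cu}\qquad(1\le u\le\tau).\tag{6.2}$$

Only the coordinates $z_i$ with $i\le j$ matter, and we may assume $z_j(0)=0$. Put $d_i=2^k$, where $k$ is the largest index with $j_k\le i$. Define
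$$R_0=\max_{i\in\mathcal J,\ i<j}\big(|z_i(0)|/\tau^i\big)^{1/d_i},\qquad R=\max\{R_0,\sqrt{u/\tau}\},$$
and rescale:
$$\hat z_i(t)=\frac{z_i(\tau t)}{R^{d_i}\tau^i},\qquad\hat y(t)=\frac{y(\tau t)}\tau .$$
The rescaled process solves the same equations, except that both noise amplitudes are now at most $\sqrt{2/u}$. Its initial coordinates satisfy $|\hat z_i(0)|\le1$.

Let $\bar z$ be the solution without noise and with the same initial value. It is polynomial in $t$ and uniformly bounded on $[0,3]$. For fixed $\delta\in(0,1)$,
$$\widetilde{\mathbb P}\Big(\sup_{[0,3]}\|\hat z-\bar z\|>\delta\Big)\le C_\delta e^{-c_\delta u}.$$
To see this, stop when the difference reaches $1$. The stopped martingale part has quadratic variation $O(1/u)$, and the Itô correction is $O(1/u)$. Gronwall's lemma and the exponential martingale inequality give the bound.

Outside this event, for every $J\subset[0,3]$,
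$$\Big|\Delta_J\hat z_j-\int_JP_j(\hat z)\Big|\le C\delta,\qquad\int_J|P_j(\hat z)|\ge\int_J|P_j(\bar z)|-C\delta .$$
There are two cases.

- Suppose $R=R_0$. Then $\max_{i<j}|\bar z_i(0)|=1$. If $P_j(\bar z)$ vanished on an interval, successive differentiation would show that all $\bar z_i$ with $i<j$ vanish there, hence identically. By compactness, $\int_J|P_j(\bar z)|\ge c_0>0$ whenever $|J|\ge1$. For small $\delta$ this gives $U=0$.
- Suppose $R=\sqrt{u/\tau}\le1$. Since $d_j\ge2$, the error before rescaling is at most $C\delta R^{d_j}\tau^j\le u\tau^{j-1}$ for small $\delta$. So $U\le u$.

This proves (6.2).

For integers $0\le b\le T/\tau$, define $U_b$ in the same way on the window $[b\tau,(b+3)\tau]$. With probability at least $1-CTe^{-c\tau}$, all the $U_b$ are at most $\tau$.

By (6.2) and the Markov property, $\min(U_b,\tau)$ has a bounded exponential moment conditionally on the past at time $b\tau$. Apply Chernoff's bound to each residue class of $b$ modulo $3$. Outside a further event of probability $3e^{-\tau}$, we get
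$$\sum_bU_b\le C(T/\tau+\tau).$$

Finally, cut $J$ into pieces with lengths in $[\tau,2\tau]$. A piece starting in $[b\tau,(b+1)\tau)$ lies in window $b$, and different pieces have different $b$. Summing over the pieces proves the lemma. ∎

### Induction on scales

Put $\eta=T^{-1/a}$ and
$$T_0=\eta^{-1},\qquad T_1=\eta^{-2},\qquad T_{k+1}=T_k\,\eta^{-(j_{k+1}-2j_k)/(j_{k+1}-1)}\quad(1\le k<K).$$
Then $T_K=T$. Let $r_k=\eta T_k$. For $k\ge1$ we have $r_k\ge\eta^{-1}$ and $T_k\le r_k^2$.

We prove the following statements for small $\eta$, uniformly in the starting point.

- **(I$_k$)**, for $0\le k<K$. With probability at least $1-\frac14e^{-cr_k}$,
$$\int_0^{T_k}P_{j_{k+1}}\,dt\ge c\,\frac{T_k}{T_{k+1}}\,r_{k+1}^{j_{k+1}}.$$
- **(II$_k$)**, for $1\le k\le K$. With probability at least $1-e^{-cr_k}$, every interval $J\subset[0,T_k]$ with $|J|\ge T_k/3$ satisfies $\Delta_Jz_{j_k}\ge cr_k^{j_k}$.

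Since $r_K=T^{1-1/a}$, statement (II$_K$) implies (6.1).

*Proof of (I$_0$).* Here $r_0=1$, and the inequality reads $\int_0^{T_0}z_1^2\,dt\ge cT_0^2$. Almost surely $\inf_{x\in\mathbb R}\int_0^1(x+\beta'_t)^2dt>0$. By Brownian scaling, the inequality holds with probability at least $7/8$ if $c$ is small.

*(I$_{k-1}$) implies (II$_k$).* Each sixth of $[0,T_k]$ contains $\nu=\lfloor T_k/(6T_{k-1})\rfloor$ consecutive intervals of length $T_{k-1}$. By the Markov property, the inequality in (I$_{k-1}$) fails on at least half of them with probability at most
$$2^\nu\big(\tfrac14e^{-cr_{k-1}}\big)^{\nu/2}\le e^{-c'r_k}.$$
Every $J$ with $|J|\ge T_k/3$ contains one of the sixths, and $P_{j_k}\ge0$. So with probability at least $1-6e^{-c'r_k}$, all such $J$ satisfy $\int_JP_{j_k}\ge c_1r_k^{j_k}$.

Apply Lemma 6 on $[0,T_k]$ with $\tau=c_2r_k$. Since $T_k\le r_k^2$ and $j_k\ge3$, its additive error is at most $Cc_2r_k^{j_k}$. For a small fixed $c_2$ we get $\Delta_Jz_{j_k}\ge\frac14c_1r_k^{j_k}$. The total probability of failure is at most $e^{-cr_k}$.

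*(II$_k$) implies (I$_k$), for $1\le k<K$.* We use an elementary fact. Suppose $|\Delta_Jz|\ge2H$ for all $J\subset I$ with $|J|\ge|I|/3$. Then $|z|\ge H$ throughout the first third of $I$ or throughout the last third. Otherwise one point from each would contradict the hypothesis.

Work on the event of (II$_k$), intersected with that of Lemma 6 on $[0,T_k]$ with $\tau=r_k$. We claim that for $j=j_k,\dots,l_k$ there is an interval $I^j\subset[0,T_k]$, of length $3^{-(j-j_k+1)}T_k$, on which
$$|z_j|\ge c\,r_k^{j_k}T_k^{j-j_k}.$$
For $j=j_k$ this follows from (II$_k$) and the fact above.

Suppose the claim holds for some $j<l_k$. Then $P_{j+1}=z_j$ has constant sign on $I^j$. For $J\subset I^j$ with $|J|\ge|I^j|/3$, Lemma 6 gives
$$|\Delta_Jz_{j+1}|\ge\frac12\int_J|z_j|\,dt-Cr_k^{j+1}\ge c\,r_k^{j_k}T_k^{j+1-j_k},$$
because $r_k/T_k=\eta$ is small. The fact above now gives $I^{j+1}$.

Taking $j=l_k$, we conclude that
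$$\int_0^{T_k}z_{l_k}^2\,dt\ge c\,\eta^{2j_k}T_k^{j_{k+1}}=c\,\frac{T_k}{T_{k+1}}\,r_{k+1}^{j_{k+1}}.$$
The equality is the definition of $T_{k+1}$. For small $\eta$ the exceptional probability is at most $\frac14e^{-cr_k}$. This proves (I$_k$), and with it Theorem B. ∎

## 7. Proof of Corollary C

Let $a_s^{\rm odd}$ be the largest value of a chain of odd integers with $j_K\le s$. For a homogeneous system, $V(0,\sqrt t)$ is a constant times a power of $t$. So Theorems A and B give
$$a_s^{\rm odd}\le\frac1{1-\theta_s^*}\le a_s .$$

*Small steps.* Consider a chain with $K\ge3$ and $j_3\le31$. Deleting $i=j_2$ changes its value by
$$\frac{2i-6}{j_3-1}-\frac{i-6}{i-1}\ge\frac{2i^2-38i+186}{30(i-1)}>0 .$$
Hence the optimal chain is $(3)$ for $3\le s\le6$, and $(3,s)$ for $7\le s\le31$. This gives the values of $\theta_s$ stated in §1. It also gives $a_s=a_s^{\rm odd}$ for $s\le7$ and for odd $s\le31$.

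*All steps.* In an optimal chain, lower each even entry by one. The result is an odd chain. Lowering an even $j_{k+1}$ decreases the $k$-th summand by at most
$$\frac{2j_k-1}{(j_{k+1}-1)(j_{k+1}-2)}\le\frac1{j_{k+1}-1},$$
and it only increases the next summand. Since $j_{k+1}-1\ge6\cdot2^{k-1}$, the total loss is less than $\frac13$. Thus $a_s^{\rm odd}>a_s-\frac13$.

*Asymptotics.* With $u_k=j_{k+1}/j_k$, the $k$-th summand is $1-2/u_k+O(2^{-k})$. This is at most $\kappa\log u_k+O(2^{-k})$, so $a_s\le\kappa\log s+O(1)$. Let $u_*=5.35\ldots$ attain the maximum defining $\kappa$. The chain $j_k=\lceil3u_*^{k-1}\rceil$ gives the reverse inequality. ∎
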